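# Exponential convergence of the nonlinear hybrid finite volume scheme to steady states far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chainais-Hillairet, Herda, Lemaire and Moatti proved that their positivity-preserving hybrid finite volume (HFV) scheme converges exponentially in time when the data are at thermal equilibrium. We remove this restriction. For nonnegative sources and positive Dirichlet data of any size, and any bounded measurable elliptic tensor, the scheme has a unique steady state on all sufficiently fine regular meshes (mildly graded in dimension three). It attracts every solution at a rate independent of the mesh and the time step. An example shows that the conclusion fails on coarse meshes. The main tool is a discrete De Giorgi–Nash estimate that needs no maximum principle.

## 1. Introduction

In a polytope $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, consider
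$$
\begin{gathered}
\partial_tu-\operatorname{div}\big(\Lambda(\nabla u+u\nabla\phi)\big)=f,\\
u=g^D\ \text{on }\Gamma^D,\qquad \Lambda(\nabla u+u\nabla\phi)\cdot n=g^N\ \text{on }\Gamma^N .
\end{gathered}\tag{1.1}
$$
The data are at *thermal equilibrium* if $f=0$, $g^N=0$ and $g^D\mathrm e^{\phi}$ is constant. The steady state then carries no current.

**Known results.** The paper [1] studies three HFV schemes on general meshes. Two are linear and allow general data, but do not preserve positivity. The third is nonlinear and positive. Its exponential convergence is proved only at thermal equilibrium [1, Theorems 4 and 6], a limitation pointed out in the conclusion of [1].

The related results for nonlinear schemes on general meshes have the same limitation. They concern discrete duality schemes [2], HFV schemes for semiconductor models (with mesh-dependent rates) [3], and high-order hybrid schemes [4]. Away from equilibrium, positivity together with exponential convergence is known for monotone two-point schemes [5, 6]. These need orthogonal meshes and, in practice, isotropic diffusion.

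**New results.** We study the nonlinear scheme of [1], unchanged, away from equilibrium.

- Theorem A gives uniqueness and global exponential stability of the steady state. The asymptotic rate is, up to an arbitrarily small loss, that of the continuous problem.
- Theorem B gives an explicit criterion for global stability, valid on every mesh.
- Theorem C is a uniform Hölder estimate for non-monotone hybrid schemes with rough coefficients. The discrete De Giorgi theories for finite elements [7, 8] require angle conditions that enforce monotonicity, and Meyers-type estimates give Hölder bounds only when $d=2$ (see the survey in [8]).
- Section 7 gives an example with three steady states, so the resolution condition in Theorem A cannot be omitted.

We assume $\Gamma^D\neq\emptyset$. In the pure Neumann case, nonnegative compatible sources vanish, and [1] already applies.

## 2. Setting and statements

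### Data

The polytope $\Omega$ is bounded, connected, and locally the epigraph of a Lipschitz function. The set $\Gamma^D\subset\partial\Omega$ is a nonempty finite union of closed $(d-1)$-dimensional polytopes, and $\Gamma^N=\partial\Omega\setminus\Gamma^D$. Let $H^1_D$ be the space of $H^1(\Omega)$ functions with zero trace on $\Gamma^D$. Smooth functions vanishing near $\Gamma^D$ are dense in it.

The tensor $\Lambda\in L^\infty$ is symmetric and uniformly elliptic, $\phi\in C^1(\overline\Omega)$, and $\omega=\mathrm e^{-\phi}$. For some $p>d$ and $q>d-1$ we assume
$$
0\le f\in L^2(\Omega),\qquad 0\le g^N\in L^q(\Gamma^N),\qquad g^D=\omega\varrho|_{\Gamma^D},\quad \varrho\in W^{1,p}(\Omega),
$$
with $m:=\min_{\Gamma^D}\varrho>0$. The distance from thermal equilibrium is measured by
$$
S=\|\nabla\varrho\|_{L^p}+\|f\|_{L^2}+\|g^N\|_{L^q}.
$$

### The scheme

Meshes are as in [1]. Each polytopal cell $K$ has diameter $h_K$, has $N_K$ flat polytopal faces $\sigma$, and is star-shaped with respect to a point $x_K$. Each boundary face lies in $\Gamma^D$ or in $\Gamma^N$. Let $d_{K\sigma}$ be the distance from $x_K$ to the hyperplane of $\sigma$, and $h=\max h_K$. All meshes are *$\theta$-regular*:
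$$
h_K\le\theta d_{K\sigma},\qquad h_K^{d-1}\le\theta|\sigma| .
$$

A vector $v\in V$ has one value per cell and one per face. It belongs to $V_0$ if it vanishes on Dirichlet faces. Products and functions of vectors are taken componentwise. We write $v_{\mathcal M}$ and $v_{\mathcal E}$ for the associated piecewise constant functions on cells and faces, and
$$
\delta_Kv=(\delta_{K\sigma}v)_\sigma=(v_K-v_\sigma)_\sigma\in\mathbb R^{N_K}.
$$
The symbols $\min_Kv$ and $\max_Kv$ refer to the values on $K$ and its faces.

Fix $\eta>0$. On the pyramid with base $\sigma$ and apex $x_K$, the HFV gradient is
$$
\nabla_{\mathcal D}v=G_Kv+\frac{\eta}{d_{K\sigma}}\big(v_\sigma-v_K-G_Kv\cdot(\bar x_\sigma-x_K)\big)n_{K\sigma},
\qquad G_Kv=\frac1{|K|}\sum_\sigma|\sigma|v_\sigma n_{K\sigma},
$$
where $\bar x_\sigma$ is the barycentre and $n_{K\sigma}$ the outer normal. The symmetric matrix $A_K$ is defined by $A_K\delta_Ku\cdot\delta_Kv=\int_K\Lambda\nabla_{\mathcal D}u\cdot\nabla_{\mathcal D}v$.

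We also write $\omega$ for the vector of cell and face means of $\omega$. The fluxes of a positive vector $u$ are
$$
F_K(u)=r_K(u)\,A_K\,\delta_K\log(u/\omega).
$$
The reconstruction $r_K$ depends on the values on $K$ and its faces. It is nondecreasing in each of them, positively 1-homogeneous, and satisfies
$$
r_K(1)=1,\qquad r_K(u)\ge\frac1{N_K}\max_\sigma L(u_K,u_\sigma),\tag{2.1}
$$
where $L(s,t)=(s-t)/(\log s-\log t)$ and $L(s,s)=s$. Every reconstruction allowed in [1] has these properties.

Let $V_+$ be the set of positive vectors equal to the mean of $g^D$ on each Dirichlet face. Put $\ell(v)=\int_\Omega fv_{\mathcal M}+\int_{\Gamma^N}g^Nv_{\mathcal E}$. Given cell values $u^0_K\ge0$, the scheme asks for $u^n\in V_+$, $n\ge1$, with
$$
\sum_K|K|\frac{u_K^n-u_K^{n-1}}{\Delta t}v_K+\sum_KF_K(u^n)\cdot\delta_Kv=\ell(v)\qquad\forall v\in V_0.\tag{2.2}
$$
A *steady state* is a solution $u^\infty\in V_+$ of (2.2) without its first sum. The relative entropy is
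$$
H(u)=\sum_K|K|\,u_K^\infty\,\Phi(u_K/u_K^\infty),\qquad \Phi(s)=s\log s-s+1,\qquad H^n=H(u^n).
$$

### Results

When $d=3$, and only then, Theorems A and C assume the grading condition
$$
h_{K'}\le\gamma h_K+\varepsilon_0\operatorname{dist}(K,K')\qquad\text{for all cells }K,K'.\tag{G}
$$
Here $\gamma\ge1$ is arbitrary, and $\varepsilon_0$ is a small constant independent of $\gamma$. In particular, quasi-uniform families satisfy (G). Similar conditions are used in pointwise finite element estimates [9].

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Omega$, $\Gamma^D$, the ellipticity bounds, $\phi,\eta,\theta,p,q$, and on $\gamma$ when (G) is used.

**Theorem A.** *There are such constants $\varepsilon_0,\beta,c_*>0$, with $\varepsilon_0$ independent of $\gamma$, for which the following holds. Assume (G) if $d=3$, and*
$$
S\,h^\beta\le c_*\,m.\tag{2.3}
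$$

*(a) The scheme has exactly one steady state, and*
$$
m/2\le m-CSh^\beta\le u^\infty/\omega\le m+CS .
$$

*(b) For every $\Delta t>0$ and $u^0\ge0$, the scheme has a solution. Every solution converges to $u^\infty$ and satisfies*
$$
\Big(1+\frac{\nu\,\Delta t}{\log(\mathrm e+H^n/m)}\Big)H^n\le H^{n-1}\quad(n\ge1),\qquad \nu=\frac{c\,m}{m+S}.\tag{2.4}
$$

*(c) Fix the data, $\theta$ and $\gamma$. As $h\to0$, $u^\infty_{\mathcal M}$ converges uniformly to the steady state of (1.1). Moreover, let*
$$
0<\lambda<\lambda_1:=\min_{U\in H^1_D\setminus\{0\}}\frac{\int\omega\Lambda\nabla U\cdot\nabla U}{\int\omega U^2}.
$$
*There is $h_1>0$ such that, for $h\le h_1$ and every $\Delta t$, every solution satisfies*
$$
\max_K|u^n_K-u^\infty_K|=O\big((1+\lambda\Delta t)^{-n}\big)\qquad(n\to\infty).
$$

By (2.4),
$$
H^n\le(1+\nu_0\Delta t)^{-n}H^0,\qquad \nu_0=\nu/\log(\mathrm e+H^0/m).
$$
Once $H^n\le m$, the rate is at least $\nu/2$, whatever the initial datum. If $u^0$ consists of the cell means of an $L^2$ function, then $H^0$ is bounded independently of the mesh, by (a) and $\Phi(s)\le(s-1)^2$. Since $(\sqrt s-1)^2\le\Phi(s)$, we also have
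$$
\|u^n_{\mathcal M}-u^\infty_{\mathcal M}\|_{L^1}\le H^n+2\big(\|u^\infty_{\mathcal M}\|_{L^1}H^n\big)^{1/2}.
$$

In (c), $\lambda_1$ is the exact decay rate of (1.1). The constant in the $O(\cdot)$ may depend on the discretisation and on the solution.

**Theorem B.** *On any $\theta$-regular mesh, suppose that a steady state satisfies the cell Péclet condition*
$$
|F_K(u^\infty)|\le\frac{\lambda_{\min}(A_K)}{4N_K}\,\min_Ku^\infty\qquad\text{for all }K.\tag{P}
$$
*Let $u_\flat$ and $u_\sharp$ be its smallest and largest components. Then it is the only steady state. For all $\Delta t>0$ and $u^0\ge0$ the scheme has a solution, every solution converges to $u^\infty$, and*
$$
\Big(1+\frac{c\,(u_\flat/u_\sharp)\,\Delta t}{\log(\mathrm e+H^n/u_\sharp)}\Big)H^n\le H^{n-1}.
$$

At thermal equilibrium the steady fluxes vanish. Thus (P) holds on every mesh, and we recover [1, Theorem 6].

Let $Dv$ be the function equal to $|\delta_Kv|/h_K$ on $K$. We write $\|\cdot\|_s$ for the $L^s(\Omega)$ norm and $p'=p/(p-1)$.

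**Theorem C.** *Let $p>d$ and $\mu>0$. Let $M_K$ be matrices, not necessarily symmetric, with*
$$
M_K\xi\cdot\xi\ge\mu h_K^{d-2}|\xi|^2,\qquad |M_K\xi|\le\mu^{-1}h_K^{d-2}|\xi|.\tag{2.5}
$$
*If $d=3$, assume (G) with $\varepsilon_0=\varepsilon_0(\Omega,\Gamma^D,\theta,\mu)>0$ small enough. Suppose $v\in V_0$ satisfies*
$$
\Big|\sum_KM_K\delta_Kv\cdot\delta_K\varphi\Big|\le\Sigma\,\|D\varphi\|_{p'}\qquad\forall\varphi\in V_0 .
$$
*Then*
$$
\|Dv\|_2+\max|v|\le C\Sigma,\qquad |\delta_Kv|\le C\Sigma h_K^\alpha,\qquad |v_K-v_{K'}|\le C\Sigma|x_K-x_{K'}|^\alpha .
$$
*Here $C$ and $\alpha\in(0,1-d/p]$ depend only on $\Omega,\Gamma^D,\theta,\mu,p$, and on $\gamma$ if $d=3$.*

For $d=3$ the constants in Theorems A and C come from a compactness argument and are not explicit. We do not know whether (G) can be dropped.

## 3. Preliminaries

We use the following facts from [1, §2 and Appendix C.2] and [10, Lemma B.1].

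- We have $N_K\le d\theta^2$, $|K|\simeq h_K^d$ and $|\sigma|\simeq h_K^{d-1}$. In particular, cells sharing a face have comparable diameters.
- The eigenvalues of $A_K$ lie in $[ch_K^{d-2},Ch_K^{d-2}]$.
- The cell $K$ contains $B(x_K,h_K/\theta)$ and is star-shaped with respect to every point of this ball.

Monotonicity and homogeneity of $r_K$ give, for positive $u$ and $\bar u$,
$$
\min_K(u/\bar u)\le r_K(u)/r_K(\bar u)\le\max_K(u/\bar u).\tag{3.1}
$$
In particular $r_K$ is locally Lipschitz.

**Lemma 1.** *There is $\gamma_0=\gamma_0(\Omega,\theta)$ such that $h_{K'}\le\gamma_0(h_K+\operatorname{dist}(K,K'))$ for all cells.*

*Proof.* Since $\Omega$ is Lipschitz and connected, a polygonal path in $\Omega$ of length less than $R=C(h_K+\operatorname{dist}(K,K'))$, $C\geq1$, joins $x_K$ to $K'$. We may assume it avoids the relative boundaries of faces. It yields a chain of distinct cells from $K$ to $K'$, all meeting $B(x_K,R)$, in which consecutive cells share a face.

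By star-shapedness, each cell of the chain with diameter at least $R$ contains a ball of radius $R/\theta$ inside $B(x_K,2R)$. There are thus at most $(2\theta)^d$ such cells. Consecutive diameters are comparable and $h_K\le R$, so $h_{K'}\le CR$. ∎

Let $v^*$ be the function equal to $\max_K|v|$ on $K$. We prove the next standard inequality by the BV method, as in [11].

**Lemma 2.** *For $1\le s<d$ and $v\in V_0$,*
$$
\|v^*\|_{ds/(d-s)}+\|v_{\mathcal E}\|_{L^{(d-1)s/(d-s)}(\partial\Omega)}\le C_s\|Dv\|_s .
$$
*The constant is unchanged when the domain and mesh are dilated.*

*Proof.* Each of the following is at most $C\|Dv\|_1$: the total variation of $v_{\mathcal M}$ in $\Omega$; the $L^1(\partial\Omega)$ distance between its trace and $v_{\mathcal E}$; and $\|v^*-|v_{\mathcal M}|\|_{d/(d-1)}$. Since $v_{\mathcal E}=0$ on $\Gamma^D$, the Poincaré, Sobolev and trace inequalities in $BV(\Omega)$ give the case $s=1$.

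For $s>1$, apply this case to $|v|^k$ with $k=(d-1)s/(d-s)$. Then use $D(|v|^k)\le k(v^*)^{k-1}Dv$ and Hölder's inequality. All three norms scale in the same way under dilation. ∎

In the proof of Theorem A we may decrease $p$ towards $d$. Since $q>d-1$, Lemma 2 then gives
$$
|\ell(v)|\le CS\|Dv\|_{p'}\qquad\forall v\in V_0.\tag{3.2}
$$

Define $b_K=\varrho(x_K)$ and $b_\sigma=\int_\sigma\omega\varrho/\int_\sigma\omega$. A positive $u$ lies in $V_+$ exactly when $u/\omega\in b+V_0$. Also $b_\sigma\ge m$ on Dirichlet faces. Morrey's inequality, on each cell and on $\Omega$, gives
$$
\begin{gathered}
\|Db\|_p+\max|b-m|\le CS,\qquad |\delta_Kb|\le CSh_K^{1-d/p},\\
|b_K-b_{K'}|\le CS|x_K-x_{K'}|^{1-d/p}.
\end{gathered}\tag{3.3}
$$

## 4. Proof of Theorem B

We use the entropy relative to a non-equilibrium state, following [12]. The continuous computation relies on the chain rule. The next lemma absorbs the discrete chain-rule error into the dissipation, with no bound on $u$.

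**Lemma 3.** *Let $u,\bar u$ be positive, $y=u/\bar u$, $z=\log y$, and $\kappa=\lambda_{\min}(A_K)\min_K\bar u/N_K$. If $|F_K(\bar u)|\le\kappa/4$, then*
$$
F_K(u)\cdot\delta_Kz-F_K(\bar u)\cdot\delta_Ky\ge\tfrac\kappa2\,\delta_Ky\cdot\delta_Kz .
$$

*Proof.* Put $\hat y=r_K(u)/r_K(\bar u)$, $L_\sigma=L(y_K,y_\sigma)$ and $L^*=\max_\sigma L_\sigma$. Then
$$
F_K(u)=r_K(u)A_K\delta_Kz+\hat yF_K(\bar u),\qquad \delta_{K\sigma}y=L_\sigma\delta_{K\sigma}z .
$$
So the left side of the claim equals
$$
r_K(u)A_K\delta_Kz\cdot\delta_Kz+\sum_\sigma F_{K\sigma}(\bar u)(\hat y-L_\sigma)\delta_{K\sigma}z .
$$
By (2.1), $r_K(u)\ge(\min_K\bar u)\,r_K(y)\ge(\min_K\bar u)L^*/N_K$. The first term is therefore at least $\kappa L^*|\delta_Kz|^2$.

Both $\hat y$ and $L_\sigma$ lie in $[\min_Ky,\max_Ky]$. Hence
$$
|\hat y-L_\sigma|\le2\max_{\sigma'}|\delta_{K\sigma'}y|\le2L^*|\delta_Kz| .
$$
The second term is thus at most $\frac\kappa2L^*|\delta_Kz|^2$ in absolute value. Finally $L^*|\delta_Kz|^2\ge\delta_Ky\cdot\delta_Kz$. ∎

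Write $u\in V_+$ as $u=u^\infty y=u^\infty\mathrm e^z$ with $z\in V_0$, and set
$$
I(z)=\sum_Kh_K^{d-2}\sum_\sigma(\mathrm e^{z_K}-\mathrm e^{z_\sigma})(z_K-z_\sigma).
$$
Testing the steady equation with $y-1\in V_0$ gives $\sum_KF_K(u^\infty)\cdot\delta_Ky=\ell(y-1)$. Lemma 3 then yields
$$
\sum_KF_K(u)\cdot\delta_Kz-\ell(z)\ \ge\ cu_\flat I(z)+\ell(\mathrm e^z-1-z)\ \ge\ cu_\flat I(z),\tag{4.1}
$$
because $f,g^N\ge0$.

On $V_0$, the continuous function $I$ vanishes only at $0$. Its sublevel sets are bounded. Indeed, $(\mathrm e^s-\mathrm e^t)(s-t)\to\infty$ as $|s|\to\infty$, uniformly for bounded $t$. So a bound on $z$ propagates from a Dirichlet face through the connected mesh.

*Uniqueness.* If $u$ is a steady state, the left side of (4.1) vanishes. Hence $z=0$.

*Existence.* Let $\mathcal R(z)$ be the residual of (2.2) at $u=u^\infty\mathrm e^z$, a linear form on $V_0$ depending continuously on $z$. By convexity of $\Phi$ and (4.1),
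$$
\langle\mathcal R(z),z\rangle\ge\frac{H(u)-H^{n-1}}{\Delta t}+cu_\flat I(z).
$$
This is positive on a large sphere, so $\mathcal R$ has a zero by Brouwer's theorem. Every zero $z^n$ satisfies
$$
H^n+cu_\flat\Delta t\,I(z^n)\le H^{n-1}.\tag{4.2}
$$
Summing over $n$ gives $I(z^n)\to0$, hence $u^n\to u^\infty$ in $V$.

*Rate.* Let $\xi=\sqrt y-1\in V_0$ and $X=\|D\xi\|_2$; we may assume $X>0$. The inequality $4(\sqrt s-\sqrt t)^2\le(s-t)(\log s-\log t)$ gives $X^2\le CI(z)$. Also
$$
\Phi((1+\xi)^2)\le C\xi^2\log(\mathrm e+|\xi|)\le C\xi^2\big(\log(\mathrm e+X)+|\xi|/X\big).
$$
By Lemma 2, $\|\xi_{\mathcal M}\|_3\le CX$. Therefore $H(u)/u_\sharp\le CX^2\log(\mathrm e+X)$. Distinguishing whether or not $X^2\le H(u)/u_\sharp$, we obtain
$$
X^2\ge\frac{c\,H(u)/u_\sharp}{\log(\mathrm e+H(u)/u_\sharp)} .
$$
Inserting this in (4.2) proves Theorem B. ∎

## 5. Proof of Theorem C

For $d=2$ we use Widman's hole-filling trick. For $d=3$ we use a compactness argument in the spirit of Avellaneda and Lin [13], together with the div–curl argument of Murat and Tartar. Every blow-up limit will solve *some* scalar elliptic equation, to which the following form of the De Giorgi–Nash theorem applies.

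> **(DG)** Let $\mathsf A$ be a real, bounded, measurable, uniformly elliptic matrix field, not necessarily symmetric. Let $x_0\in\overline\Omega$ and $0<r\le R\le1$. Suppose $U\in H^1_D$ and $\int_\Omega\mathsf A\nabla U\cdot\nabla\varphi=0$ for all $\varphi\in H^1_D$ vanishing outside $B(x_0,R)$. Then
> $$\int_{\Omega\cap B(x_0,r)}|\nabla U|^2\le C(r/R)^{d-2+2\alpha_0}\int_{\Omega\cap B(x_0,R)}|\nabla U|^2,$$
> where $C$ and $\alpha_0\in(0,1)$ depend only on $\Omega$, $\Gamma^D$ and the ellipticity bounds.

See [14] and [15, Theorems 1.1 and 1.2]. The geometric hypotheses of [15] hold because $\Omega$ is Lipschitz and $\Gamma^D$ is Ahlfors $(d-1)$-regular.

### 5.1. Reduction to conservative fluxes

By homogeneity, take $\Sigma=1$. Testing with $v$ gives $\|Dv\|_2\le C$. By the Hahn–Banach theorem there are $\vartheta_K\in\mathbb R^{N_K}$ with $\sum_K|K||\vartheta_K|^p\le1$ and
$$
\sum_KM_K\delta_Kv\cdot\delta_K\varphi=\sum_K|K|h_K^{-1}\vartheta_K\cdot\delta_K\varphi\qquad\forall\varphi\in V_0 .
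$$
Set $Q_K=M_K\delta_Kv-|K|h_K^{-1}\vartheta_K$, $g=Dv$ and $t_K=|\vartheta_K|$. Then
$$
\begin{gathered}
\sum_KQ_K\cdot\delta_K\varphi=0\qquad\forall\varphi\in V_0,\\
h_K|Q_K|\le C|K|(g_K+t_K),\qquad Q_K\cdot\delta_Kv\ge|K|(cg_K^2-Ct_K^2),
\end{gathered}\tag{5.1}
$$
with constants depending only on $d,\theta,\mu$.

These relations are preserved when $(v,Q,t)$ is multiplied by a positive number. They are also preserved by the dilation $x\mapsto x/R$, with $(g,t,Q)$ replaced by $(Rg,Rt,R^{2-d}Q)$. Define
$$
E(x,R)=\sum_{K\cap B(x,R)\ne\emptyset}|K|g_K^2,\qquad T(x,R)=\sum_{K\cap B(x,R)\ne\emptyset}|K|t_K^2 .
$$

Fix a point $x_\sigma$ in each face. We identify a continuous function $\varphi$ with the vector of its values at the $x_K$ and $x_\sigma$. We shall use
$$
\delta_{K\sigma}(\varphi v)=\varphi_\sigma\,\delta_{K\sigma}v+v_K\,\delta_{K\sigma}\varphi.\tag{5.2}
$$

### 5.2. Conical balls

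Choose finitely many nonconstant affine functions $l_i$ whose signs ($+$, $0$ or $-$) determine whether a point lies in $\Omega$, and whether it lies in $\Gamma^D$. Let $\Pi_i=\{l_i=0\}$.

Call a ball $B(x_0,R)$ *conical* if it meets $\Omega$ and every $\Pi_i$ meeting it contains $x_0$. In such a ball, $\Omega$ and $\Gamma^D$ coincide with cones with vertex $x_0$. After rescaling to the unit ball, these cones depend only on the signs of the $l_i(x_0)$. So there are finitely many types. If $\Gamma^D$ meets the ball, it does so in positive surface measure.

There are $r_0\in(0,1]$ and $C_1$ with the following property:

> **(∗)** If $r\le r_0$, the hyperplanes $\Pi_i$ within distance $r$ of a point $x$ have a common point within distance $C_1r$ of $x$.

Indeed, for a subfamily with empty intersection, $\max_i|l_i|$ is bounded below by a positive constant. For any other subfamily, it is comparable to the distance to the intersection.

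### 5.3. Energy decay

**Lemma 4.** *There are $\alpha_0\in(0,1)$ and $C_0$, depending only on $\Omega,\Gamma^D,\theta,\mu$, with the following property. For each $\tau\in(0,1/4]$ there is $\varepsilon\in(0,1]$, depending on the same quantities and on $\tau$, such that (5.1) implies*
$$
E(x_0,\tau R)\le C_0\tau^{d-2+2\alpha_0}E(x_0,R)+\varepsilon^{-1}T(x_0,R)
$$
*for every conical ball $B(x_0,R)$ satisfying:*

- *if $d=2$, some cell with $h_K\le\tau R$ meets $B(x_0,\tau R)$;*
- *if $d=3$, every cell meeting $B(x_0,R)$ has $h_K\le\varepsilon R$.*

**Proof for $d=2$.** We omit the centre $x_0$ from the notation. Let $k=1+3\gamma_0$. By Lemma 1, for $r\ge\tau R$, every cell meeting $B_r$ has its closure in $B_{kr}$.

Suppose $r\ge\tau R$ and $r':=2k^3r\le R$. Put
$$
W=\Omega\cap\{kr<|x-x_0|<r'\}.
$$
Up to translation and dilation, $W$ is one of finitely many annuli or annular sectors. If $\Gamma^D$ meets $B_R$, one straight side of $W$ lies in $\Gamma^D$, and we set $\bar v=0$. Otherwise let $\bar v$ be the mean of $v_{\mathcal M}$ on $W$.

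Cells meeting $W$ lie in $B_{kr'}$ and do not meet $B_r$. The scale-invariant Poincaré inequality from $BV(W)$ to $L^2(W)$ therefore gives
$$
\|v_{\mathcal M}-\bar v\|_{L^2(W)}\le C\sum_{K\cap W\neq\emptyset}|K|g_K\le Cr\,\big(E(r')-E(r)\big)^{1/2}.\tag{5.3}
$$

Take $0\le\chi\le1$ with $\chi=1$ on $B_{k^2r}$, $\chi=0$ outside $B_{2k^2r}$, and $|\nabla\chi|\le C/r$. Test (5.1) with $\chi(v-\bar v)\in V_0$.

A cell on which $\chi\equiv1$ contributes at least $|K|(cg_K^2-Ct_K^2)$. These cells include all those meeting $B_r$. Every other contributing cell lies in $W$. By (5.2), its contribution is bounded in absolute value by
$$
C|K|\big(g_K^2+t_K^2+r^{-2}|v_K-\bar v|^2\big).
$$
With (5.3), this gives $E(r)\le C(E(r')-E(r))+CT(R)$. Hence
$$
E(r)\le\frac{C}{1+C}E(2k^3r)+T(R).
$$
Iterating from $r=\tau R$ proves the claim. ∎

**Proof for $d=3$.** The constants $\alpha_0$ and $C_0$ are fixed in Step 3, independently of $\tau$ and of the sequence below.

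Suppose the claim fails for some $\tau$ and every $\varepsilon=1/n$. Rescale the balls to $B_1$ and pass to a subsequence of one type. Then $G=\Omega\cap B_1$ and $\Delta=\Gamma^D\cap B_1$, in rescaled coordinates, do not depend on $n$, and $G$ is a connected Lipschitz domain. Cells meeting $B_1$ have diameter at most $1/n$. After normalisation,
$$
E_n(0,1)=1,\qquad T_n(0,1)\le1/n,\qquad E_n(0,\tau)>C_0\tau^{1+2\alpha_0}.\tag{5.4}
$$
If $\Delta=\emptyset$, subtract from $v_n$ the mean of $(v_n)_{\mathcal M}$ over $G$. In either case, $\varphi v_n\in V_0$ for $\varphi\in C_c^\infty(B_1)$. Write $U_n=(v_n)_{\mathcal M}$ and $G'=G\cap B_{2/3}$.

*Step 1: compactness.* The total variation of $U_n$ in $G$ is bounded, and so is the $L^1(\Delta)$ norm of its trace. Hence $U_n$ is bounded in $BV(G)$ and in $L^{3/2}(G)$.

Take $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$. By (5.2), $D(\chi v_n)$ is bounded in $L^{3/2}$. Lemma 2 with $s=3/2$ then bounds $U_n$ in $L^3(G')$. Along a subsequence,
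$$
U_n\to U\ \text{ in }L^1(G)\text{ and in }L^2(G'),\qquad g_n\rightharpoonup g\ \text{ in }L^2(G),\qquad\|g\|_{L^2(G)}\le1 .
$$

Let $\psi\in C^1_c(B_1\setminus\overline{\Gamma^N};\mathbb R^3)$. The jumps of $U_n$ across interior faces, and its traces on Dirichlet faces, are controlled by the adjacent $|\delta_Kv_n|$. Integration by parts gives
$$
\Big|\int_GU_n\operatorname{div}\psi\Big|\le C\int_Gg_n|\psi|+o(1).
$$
Passing to the limit shows that $U\in H^1(G)$, that $|\nabla U|\le Cg$, and that $U$ has zero trace on $\Delta$.

*Step 2: the limit flux.* On each cell set
$$
J_n=|K|^{-1}\sum_\sigma Q_{K\sigma}(x_K-x_\sigma).
$$
Then $|J_n|\le C(g_n+t_n)$. Along a subsequence, $J_n\rightharpoonup J$ in $L^2(G)$, with $|J|\le Cg$. For smooth $\varphi$, Taylor's formula gives
$$
Q_K\cdot\delta_K\varphi=\int_KJ_n\cdot\nabla\varphi+O\big(h_K|K|(g_K+t_K)\big).\tag{5.5}
$$
By (5.1),
$$
\int_GJ\cdot\nabla\varphi=0\qquad\forall\varphi\in C_c^\infty(B_{2/3}\setminus\Delta).\tag{5.6}
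$$
By density, (5.6) also holds for $H^1(G)$ functions with zero trace on $\Delta$ and support in $B_{2/3}$.

Now let $0\le\varphi\in C_c^\infty(B_{2/3})$ and test (5.1) with $\varphi v_n$. Replacing $\varphi_\sigma$ by $\varphi_K$ in (5.2) costs $O(1/n)$ in total. Using (5.5) and the strong convergence of $U_n$, we get
$$
\sum_K\varphi_KQ_K\cdot\delta_Kv_n=-\int_GU_nJ_n\cdot\nabla\varphi+o(1)\longrightarrow-\int_GUJ\cdot\nabla\varphi .
$$
By (5.6) for $\varphi U$, the limit equals $\int_G\varphi J\cdot\nabla U$. The last inequality in (5.1) now gives
$$
c\limsup_n\int_G\varphi g_n^2\le\int_G\varphi\,J\cdot\nabla U.\tag{5.7}
$$

*Step 3: the limit equation.* By (5.7) and weak lower semicontinuity, $cg^2\le J\cdot\nabla U$ a.e. in $G'$. Since $|J|+|\nabla U|\le Cg$,
$$
c\,(|J|^2+|\nabla U|^2)\le J\cdot\nabla U\qquad\text{a.e. in }G'.\tag{5.8}
$$
Where $\nabla U\ne0$ in $G'$, let $e=\nabla U/|\nabla U|$ and write $J/|\nabla U|=ae+e'$ with $e'\perp e$. Set
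$$
\mathsf A=a\,\mathrm{Id}+e'\otimes e-e\otimes e'
$$
there, and $\mathsf A=\mathrm{Id}$ elsewhere. Then $J=\mathsf A\nabla U$ in $G'$. By (5.8), $\mathsf A$ is bounded and uniformly elliptic, with bounds depending only on $\theta$ and $\mu$.

Scale back to one fixed conical ball of this type with radius at most $1$, and cut $U$ off outside the ball corresponding to $B_{1/2}$. By (5.6), (DG) applies. It fixes $\alpha_0$ and gives
$$
\int_{G\cap B_{2\tau}}J\cdot\nabla U\le C\tau^{1+2\alpha_0}.
$$
In (5.7), choose $0\le\varphi\le1$ supported in $B_{2\tau}$ and equal to $1$ on $B_{3\tau/2}$. We obtain
$$
\limsup_nE_n(0,\tau)\le C_*\tau^{1+2\alpha_0},\qquad C_*=C_*(\Omega,\Gamma^D,\theta,\mu).
$$
With $C_0=2C_*$, this contradicts (5.4). ∎

### 5.4. Iteration

Choose $\varsigma>0$ so small that $\tau:=2(C_1+1)\varsigma\le1/4$ and
$$
C_0\tau^{d-2+2\alpha_0}\le\tfrac12\varsigma^{d-2+\alpha_0}.
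$$
Take $\varepsilon$ from Lemma 4, and set $\varepsilon_0=\varepsilon/4$ and $\alpha=\min(\alpha_0/2,1-d/p)$. Let $C_2=1/\varsigma$ if $d=2$, and $C_2=4\gamma/\varepsilon$ if $d=3$.

Fix a cell $K$, and put
$$
R_j=\varsigma^jr_0,\qquad Z_j=R_j^{-(d-2+2\alpha)}E(x_K,R_j).
$$
We have $Z_0\le C$, and $Z_{j+1}\le\varsigma^{-d}Z_j$ for all $j$. Call $j$ *good* if no $\Pi_i$ has its distance from $x_K$ in $(R_{j+1},R_j]$. The number of other indices is at most the number of hyperplanes.

Let $j$ be good, with $R_j\ge C_2h_K$. Apply (∗) with $x=x_K$ and $r=R_{j+1}$ to get a point $x_0$, taking $x_0=x_K$ if no hyperplane is that close. With $R=R_j/2$,
$$
B(x_K,R_{j+1})\subset B(x_0,\tau R)\subset B(x_0,R)\subset B(x_K,R_j),
$$
and $B(x_0,R)$ is conical.

The mesh hypothesis of Lemma 4 holds. For $d=2$, use the cell $K$ itself. For $d=3$, (G) bounds the relevant diameters by $\gamma h_K+\varepsilon_0R_j\le\varepsilon R$. Moreover, Lemma 1 and Hölder's inequality give $T(x_K,R_j)\le CR_j^{d-2d/p}$. Hence
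$$
Z_{j+1}\le\tfrac12Z_j+C .
$$
Since boundedly many indices are not good, $Z_j\le C$ as long as $R_j\ge C_2h_K$. Using the monotonicity of $E$ and the bound $E\le C$, we conclude that
$$
E(x_K,r)\le Cr^{d-2+2\alpha}\qquad\text{for all }r\ge h_K/\theta.\tag{5.9}
$$
Taking $r=h_K$ gives $|\delta_Kv|\le Ch_K^\alpha$.

We finish with Campanato's argument. Let $\bar v(x,r)$ be the mean of $v_{\mathcal M}$ on $\Omega\cap B(x,r)$. For $h_K/\theta\le r\le2\operatorname{diam}\Omega$, the local BV Poincaré inequality in a Lipschitz domain, Lemma 1 and (5.9) give
$$
\int_{\Omega\cap B(x_K,r)}|v_{\mathcal M}-\bar v(x_K,r)|\le Cr\sum_{K'\cap B(x_K,Cr)\ne\emptyset}|K'|g_{K'}\le Cr^{d+\alpha}.
$$
We have $|\Omega\cap B(x_K,r)|\ge cr^d$ and $\bar v(x_K,h_K/\theta)=v_K$. Summing over dyadic radii gives $|v_K-\bar v(x_K,r)|\le Cr^\alpha$.

For $K'\ne K$, the distance $r=|x_K-x_{K'}|$ is at least $\max(h_K,h_{K'})/\theta$. Comparing $\bar v(x_K,2r)$ with $\bar v(x_{K'},r)$ gives $|v_K-v_{K'}|\le Cr^\alpha$. Taking for $K'$ a cell with a Dirichlet face bounds $\max|v|$. This proves Theorem C. ∎

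## 6. Proof of Theorem A

### 6.1. An approximate minimum principle

**Lemma 5.** *Let the mesh and the matrices $M_K$ be as in Theorem C. The unique $\rho\in b+V_0$ with*
$$
\sum_KM_K\delta_K\rho\cdot\delta_K\varphi=\ell(\varphi)\qquad\forall\varphi\in V_0\tag{6.1}
$$
*satisfies, with $\beta=\alpha^2/8$,*
$$
\begin{gathered}
\|D\rho\|_2\le C_3S,\qquad|\delta_K\rho|\le C_3Sh^\alpha,\qquad|\rho_K-\rho_{K'}|\le C_3S|x_K-x_{K'}|^\alpha,\\
m-C_3Sh^\beta\le\rho\le m+C_3S .
\end{gathered}
$$

*Proof.* Unique solvability follows from (2.5). By (3.2) and (3.3), Theorem C applies to $\rho-b$ with $\Sigma=CS$. This gives the first line and $|\rho-m|\le CS$.

For the lower bound, let $y=(m-\rho)_+$ and $\varphi=y^2\in V_0$. Taylor's formula gives
$$
|\delta_K\varphi+2y_K\delta_K\rho|\le|\delta_K\rho|^2 .
$$
Since $\ell(\varphi)\ge0$, equation (6.1) yields
$$
\int_\Omega y_{\mathcal M}(D\rho)^2\le C\max_K|\delta_K\rho|\,\|D\rho\|_2^2\le CS^3h^\alpha .
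$$
As $y\le CS$, the same Taylor bound gives $\|D\varphi\|_2^2\le CS^4h^\alpha$. By Lemma 2, $\|y_{\mathcal M}\|_4\le CSh^{\alpha/4}$.

Averaging the Hölder estimate over $\Omega\cap B(x_K,r)$, with $r=h^{\alpha/(2d)}$, we get
$$
y_K\le CS\big((r+h)^\alpha+r^{-d/4}h^{\alpha/4}\big)\le CSh^\beta .
$$
Face values differ from adjacent cell values by at most $CSh^\alpha$. ∎

### 6.2. Parts (a) and (b)

For $s\in\mathbb R^{N_K}$ with $|s|\le1/2$, define
$$
\mathsf M_K(s)=r_K\big(\omega_K,(\omega_\sigma(1-s_\sigma))_\sigma\big)\,A_K\operatorname{diag}\Big(\frac1{L(1,1-s_\sigma)}\Big).
$$
For positive $\rho$ with $|\delta_K\rho|\le\rho_K/2$, homogeneity gives
$$
F_K(\omega\rho)=\mathsf M_K(\delta_K\rho/\rho_K)\,\delta_K\rho.\tag{6.2}
$$
Put $\tilde\omega_K=r_K(\omega)$, which lies between the extreme values of $\mathrm e^{-\phi}$ on $\overline K$. By (3.1),
$$
\mathsf M_K(0)=\tilde\omega_KA_K,\qquad|\mathsf M_K(s)-\mathsf M_K(s')|\le Ch_K^{d-2}|s-s'|.\tag{6.3}
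$$
So there are constants $s_0\in(0,1/2]$ and $\mu>0$ such that $\mathsf M_K(s)$ satisfies (2.5) for $|s|\le s_0$. This $\mu$ fixes $\varepsilon_0,\alpha,\beta$ and $C_3$.

Consider the compact convex set
$$
\mathcal K=\{\rho\in b+V_0:\ m/2\le\rho\le m+C_3S,\ \ |\delta_K\rho|\le s_0m/2\ \text{ for all }K\}.
$$
If $c_*$ is small, Lemma 5 and (2.3) show that the solution of (6.1) lies in $\mathcal K$ for *every* family of matrices satisfying (2.5). In particular $\mathcal K\neq\emptyset$.

Map $\tilde\rho\in\mathcal K$ to the solution of (6.1) with $M_K=\mathsf M_K(\delta_K\tilde\rho/\tilde\rho_K)$. This is a continuous map of $\mathcal K$ into itself, so it has a fixed point $\rho^\infty$. By (6.2), $u^\infty=\omega\rho^\infty$ is a steady state. Lemma 5 gives the bounds in (a), and also
$$
|F_K(u^\infty)|\le Ch_K^{d-2}Sh^\alpha .
$$
The right side of (P) is at least $c\,m\,h_K^{d-2}$. So (P) holds after decreasing $c_*$. Finally, $cm\le u_\flat\le u_\sharp\le C(m+S)$. Theorem B now gives uniqueness and (b). ∎

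### 6.3. Part (c)

Constants may now depend on $S$ and $m$. We use two standard properties of HFV discretisations as $h\to0$ with $\theta$ fixed [10, Chapter 13 and Appendix B].

- *Compactness.* If $\|v_{\mathcal M}\|_2+\|Dv\|_2$ is bounded, then along a subsequence $v_{\mathcal M}\to U\in H^1(\Omega)$ in $L^2$. Moreover $\nabla_{\mathcal D}v\rightharpoonup\nabla U$ in $L^2$, and $v_{\mathcal E}$ converges weakly in $L^2(\partial\Omega)$ to the trace of $U$.
- *Consistency.* For smooth $\varphi$, the HFV gradient of $(\varphi(x_K),\varphi(\bar x_\sigma))$ converges uniformly to $\nabla\varphi$.

Let $\mathsf a(v,\varphi)=\sum_K\tilde\omega_KA_K\delta_Kv\cdot\delta_K\varphi$.

*Convergence of the steady state.* By (6.2), (6.3) and Lemma 5,
$$
|\mathsf a(\rho^\infty,\varphi)-\ell(\varphi)|\le Ch^\alpha\|D\varphi\|_2\qquad\forall\varphi\in V_0 .
$$
Hence every limit $U$ of $\rho^\infty_{\mathcal M}$ lies in $\varrho+H^1_D$ and satisfies
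$$
\int_\Omega\omega\Lambda\nabla U\cdot\nabla\varphi=\int_\Omega f\varphi+\int_{\Gamma^N}g^N\varphi\qquad\forall\varphi\in H^1_D .
$$
This determines $U$, and $\omega U$ is the steady state of (1.1). The Hölder bound of Lemma 5 makes the convergence uniform.

*A Hardy-type inequality.* We claim that
$$
Y:=\|\zeta_{\mathcal M}D\rho^\infty\|_2\le C\|D\zeta\|_2\qquad\forall\zeta\in V_0.\tag{6.4}
$$
Test the steady equation with $\rho^\infty\zeta^2$. We have
$$
\delta_{K\sigma}(\rho^\infty\zeta^2)=\zeta_K^2\delta_{K\sigma}\rho^\infty+\rho^\infty_\sigma\delta_{K\sigma}(\zeta^2),\qquad|\delta_K(\zeta^2)|\le2|\zeta_K||\delta_K\zeta|+|\delta_K\zeta|^2 .
$$
Since $\rho^\infty$ is bounded, this gives
$$
cY^2\le C\ell(\zeta^2)+CY\|D\zeta\|_2+C\|D\zeta\|_2^2 .
$$
By (3.2), Hölder's inequality, and Lemma 2 (which applies because $p>d$),
$$
\ell(\zeta^2)\le C\|\zeta^*\|_{2p/(p-2)}\|D\zeta\|_2\le C\|D\zeta\|_2^2 .
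$$
This proves (6.4).

*The rate.* Let $h$ be small. Put $\rho^n=u^n/\omega$ and $\zeta^n=\rho^n-\rho^\infty\in V_0$. On a cell $K$, let $s^n=\delta_K\rho^n/\rho_K^n$, and define $s^\infty$ likewise. Since $u^n\to u^\infty$, for large $n$ we have $\rho^n\ge m/4$ and $|s^n|\le Ch^\alpha\le1/2$. Moreover,
$$
\begin{gathered}
s^n-s^\infty=(\delta_K\zeta^n-\zeta_K^ns^\infty)/\rho_K^n,\\
F_K(u^n)-F_K(u^\infty)=\mathsf M_K(s^n)\delta_K\zeta^n+\big(\mathsf M_K(s^n)-\mathsf M_K(s^\infty)\big)\delta_K\rho^\infty .
\end{gathered}
$$
By (6.3),
$$
|F_K(u^n)-F_K(u^\infty)-\tilde\omega_KA_K\delta_K\zeta^n|\le Ch^\alpha h_K^{d-2}\big(|\delta_K\zeta^n|+|\zeta^n_K||\delta_K\rho^\infty|\big).
$$
Subtract the steady equation from (2.2), test with $\zeta^n$, and use (6.4). With $(v,w)_\omega=\sum_K|K|\omega_Kv_Kw_K$, we obtain
$$
(\zeta^n-\zeta^{n-1},\zeta^n)_\omega+(1-Ch^\alpha)\Delta t\,\mathsf a(\zeta^n,\zeta^n)\le0 .
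$$
Let $\lambda_{\mathcal D}=\min\{\mathsf a(v,v):v\in V_0,\ \|v\|_\omega=1\}$. For all large $n$,
$$
\big(1+(1-Ch^\alpha)\lambda_{\mathcal D}\Delta t\big)\|\zeta^n\|_\omega\le\|\zeta^{n-1}\|_\omega .
$$
Compactness and weak lower semicontinuity, applied to the minimisers, give $\liminf_{h\to0}\lambda_{\mathcal D}\ge\lambda_1$. Thus $(1-Ch^\alpha)\lambda_{\mathcal D}\ge\lambda$ for small $h$, which proves (c). ∎

## 7. Failure on coarse meshes

**Proposition D.** *For every admissible reconstruction $r_K$, there are a mesh and data as in Section 2, with $\phi=0$ and constant $\Lambda$, for which the scheme with $\eta=\sqrt2$ has at least three steady states.*

*Proof.* Take the single cell $K=(0,1)^2$, with $x_K$ its centre and with east, west, north and south faces $\mathrm E,\mathrm W,\mathrm N,\mathrm S$. Let
$$
\Lambda=\begin{pmatrix}20&4\\4&1\end{pmatrix}.
$$
The definition of $\nabla_{\mathcal D}$ gives
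$$
A_K\xi\cdot\xi=40(\xi_{\mathrm E}^2+\xi_{\mathrm W}^2)+2(\xi_{\mathrm N}^2+\xi_{\mathrm S}^2)+8(\xi_{\mathrm E}-\xi_{\mathrm W})(\xi_{\mathrm N}-\xi_{\mathrm S}).
$$
On $\mathrm W$ and $\mathrm S$, impose a positive Lipschitz Dirichlet datum with respective means $\mathrm e^{83}$ and $1$. Take $g^N=0$ on $\mathrm E$ and $\mathrm N$, and $f=332\,\mathrm e^{111}$.

The two Neumann equations are linear in $w=\log u$. Their solutions are
$$
w_K=70+8t,\qquad w_{\mathrm E}=58+9t,\qquad w_{\mathrm N}=120-10t,\qquad t\in\mathbb R .
$$
Along this line, $\sum_\sigma(A_K\delta_Kw)_\sigma=332\,t$. The cell equation is therefore $\Psi(t):=t\,r_K(\mathrm e^w)=\mathrm e^{111}$. By (2.1) and (3.1),
$$
\Psi(0)=0,\qquad\Psi(\tfrac1{10})\ge\frac{L(\mathrm e^{70.8},\mathrm e^{119})}{40}>\frac{\mathrm e^{119}}{2000}>\mathrm e^{111},\qquad\Psi(1)\le\mathrm e^{110},
$$
and $\Psi(t)\to\infty$ as $t\to\infty$. The intermediate value theorem gives three solutions. ∎

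So the result of [1], which holds on every mesh at thermal equilibrium, cannot extend to general data without some condition such as (2.3) or (P).
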